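\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Vertices of planar geodesic nets with small degrees]{The number of vertices of planar geodesic nets with degrees at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal number of balanced vertices of a planar geodesic net with $n$ boundary vertices and degrees at most four is $\frac{3}{16}n^2-\Theta(n^{3/2})$. This answers a question of Y.~Memarian. When degree five is allowed, we show that the maximum has order $n^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Geodesic nets are the graphs that are stationary for length. They arise in the Steiner problem, in the theory of stationary varifolds \cite{AA76}, and in the work of Gromov \cite{Gro09}. Even in the Euclidean plane their possible shapes are poorly understood; see the survey \cite{NP23} and \cite{Par18,PZ25}.

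Let $\Gamma$ be a finite graph embedded in $\R^2$ with straight edges. We call $\Gamma$ a \emph{geodesic net} if each vertex is of one of the following two kinds:
\begin{enumerate}
\item[(i)] a \emph{boundary vertex}, which has degree one;
\item[(ii)] a \emph{balanced vertex}, which has degree at least three, and at which the unit vectors pointing along the incident edges sum to zero.
\end{enumerate}
Since $\Gamma$ is embedded, a point where two segments cross is a vertex. We write $V(\Gamma)$ for the number of balanced vertices. For $d\geq3$ and $n\geq2$, let $g_d(n)$ be the supremum of $V(\Gamma)$ over all geodesic nets with $n$ boundary vertices and all degrees at most $d$.

The study of $g_d(n)$ was begun by Memarian \cite{Mem09} at Gromov's suggestion. (He counts the boundary vertices as well, which adds $n$ to each quantity.) He determined $g_3(n)$ exactly, and in particular showed that
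\[
g_3(n)=\frac{n^2}{6}+O(1).
\]
He also showed that the maximum is $\binom{n/2}{2}$, for even $n$, if every balanced vertex has degree exactly four. For mixed degrees he asked for a better upper bound on $g_4(n)$, and whether $g_d(n)$ is finite for $d>4$. He put forward $g_d=g_3$ as a first guess, with a warning that it might be misleading; see \cite[Section~4]{Mem09}. Finiteness for arbitrary degrees was obtained recently by Frolov, Gorodkov, Korshunov and Nabutovsky \cite{FGKN26}, with a superexponential bound. We do not use their result, and we know of no earlier sharp estimate for $d=4$ or $d=5$.

Our main result gives the leading term of $g_4(n)$ and the order of the next term.

\begin{theorem}\label{thm:four}
For every $n\geq 2$ we have $g_4(n)\leq\frac{3}{16}n^2$. Moreover, there are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
\frac{3}{16}n^2-Cn^{3/2}\leq g_4(n)\leq \frac{3}{16}n^2-cn^{3/2}.
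\]
\end{theorem}

Since $\frac{3}{16}>\frac16$, the guess $g_d=g_3$ fails for every $d\geq4$. The nets which give the lower bound are described in Section~\ref{s:examples}.

The method resembles the proof by Hua and Su \cite{HS17} that the total curvature of a planar graph with nonnegative combinatorial curvature is a multiple of $\frac1{12}$. They use the Gauss--Bonnet formula to move a sum over vertices to the boundary of a large disc, and then evaluate it there, because the boundary angles are confined to a discrete set. For trivalent nets, a lemma in this spirit already appears in \cite{Mem09}.

Our proof has two similar steps. The curvature of a vertex is now the area of its cell in Maxwell's reciprocal figure \cite{Max64}. There are two obstacles: the angles of a net with degrees at most four are arbitrary, and a crossing can have arbitrarily small curvature. To remove them, we split the net into pieces whose internal angles are multiples of $\frac\pi3$. For any two pieces, the boundary formula remains valid after the directions of one piece are rotated so that all angles become multiples of $\frac\pi6$. Each crossing then has a definite curvature, and the boundary term becomes a count of pairs of boundary vertices, to which Mantel's theorem \cite{Man07} applies. Counting the intersections of two balanced graphs by a mixed area is familiar from tropical geometry \cite{MS15}. Mantel's theorem was applied to the crossings of curves dual to a planar graph by Eppstein \cite{Epp18}.

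The boundary formula also controls nets with vertices of degree five. Here the order of growth changes.

\begin{theorem}\label{thm:five}
As $n\to\infty$,
\[
\Big(\frac1{1024}-o(1)\Big)n^3\leq g_5(n)\leq \frac75n^3+2n^2.
\]
\end{theorem}

We do not determine the best constants $c,C$ in Theorem~\ref{thm:four}, or the leading constant in Theorem~\ref{thm:five}.

Section~\ref{s:pre} introduces the curvature and proves the boundary formula. The upper bounds of Theorem~\ref{thm:four} are proved in Section~\ref{s:proof}, and the matching examples are given in Section~\ref{s:examples}. Section~\ref{s:five} contains the proof of Theorem~\ref{thm:five}.

\section{Preliminaries}\label{s:pre}

At a balanced vertex of degree three, the edges meet at angles $\frac{2\pi}{3}$. A balanced vertex of degree four is a transversal crossing of two segments, because a convex equilateral quadrilateral is a rhombus. Attaching two short edges to a boundary vertex turns it into a balanced vertex of degree three and increases $n$ by one. Hence $g_d(n)$ is nondecreasing in $n$.

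Let $U$ be a finite multiset of unit vectors with sum zero. Taken in counterclockwise order, these vectors are the sides of a convex polygon $Q(U)$, possibly degenerate. We denote its area by $A(U)$. For vectors $u,u'$, we write $u\times u'$ for their determinant and $\angle(u,u')\in[0,\pi]$ for the angle between them. Set
\[
k(\varphi)=\frac12\Big(1-\frac{\varphi}{\pi}\Big)\sin\varphi,\qquad 0\leq\varphi\leq\pi.
\]

\begin{lemma}\label{lem:kernel}
We have $A(U)=\sum k(\angle(u,u'))$, where the sum is over all unordered pairs of members of $U$.
\end{lemma}

\begin{proof}
List the vectors counterclockwise as $u_1,u_2,\dots$, starting from any direction. Then $A(U)=\frac12\sum_{a<b}u_a\times u_b$. Choose the starting direction uniformly at random. If $u'$ is obtained from $u$ by a counterclockwise rotation through $\varphi\in[0,\pi]$, then $u'$ precedes $u$ with probability $\frac{\varphi}{2\pi}$. So the expected contribution of this pair is $k(\varphi)$.
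\end{proof}

Consequently, if $U$ and $U'$ both have sum zero, then
\begin{equation}\label{eq:mixed}
M(U,U'):=A(U\cup U')-A(U)-A(U')=\sum_{u\in U}\sum_{u'\in U'}k(\angle(u,u')).
\end{equation}
Since $k\geq0$, the quantities $A$ and $M$ are nonnegative and do not decrease when the multisets are enlarged. Table~\ref{tab:k} lists the values of $k$ that we shall need.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|ccc|}
\hline
$\varphi$ & $\pi/6$ & $\pi/2$ & $5\pi/6$\\
\hline
$2k(\varphi)$ & $5/12$ & $1/2$ & $1/12$\\
$2k(\varphi)-\frac{1}{3\sqrt3}\cos\varphi$ & $1/4$ & $1/2$ & $1/4$\\
\hline
\end{tabular}
\medskip
\caption{The boundary terms at odd multiples of $\frac\pi6$.}\label{tab:k}
\end{table}

Let $\Gamma$ be a geodesic net with $n$ boundary vertices. Prolong its edges to infinity beyond all boundary vertices. The prolonged edges may cross or overlap other edges, and we count overlaps with multiplicity. For $x\in\R^2$, let $U_x$ be the multiset of unit vectors along which the prolonged net leaves $x$. Thus an edge ending at $x$ contributes one vector, and an edge passing through $x$ contributes two opposite vectors. Each $U_x$ has sum zero. We call $A(U_x)$ the \emph{curvature} at $x$; it vanishes outside a finite set. Let $U_\infty$ be the multiset of the $n$ outward directions at the boundary vertices.

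The next lemma plays the role of the Gauss--Bonnet formula. It is important that we may replace the true directions by other directions in the same cyclic order.

\begin{lemma}\label{lem:boundary}
Let $\nu$ be an injective map from the set of directions of oriented edges of $\Gamma$ to the unit circle. Suppose that $\nu$ preserves the cyclic order, that $\nu(-u)=-\nu(u)$, and that $\nu U_x$ has sum zero for every $x$. Then $\nu U_\infty$ has sum zero and
\[
\sum_{x}A(\nu U_x)=A(\nu U_\infty).
\]
In particular, this holds when $\nu$ is the identity.
\end{lemma}

\begin{proof}
Subdivide the prolonged net so that it becomes a plane graph whose edges are segments and rays with positive integer multiplicities. For an oriented edge $e$, let $e^-$ and $e^+$ be the complementary regions on its right and on its left. We assign a point $p(R)\in\R^2$ to each region $R$ so that
\[
p(e^+)-p(e^-)=m\,\nu(u)
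\]
whenever $e$ has direction $u$ and multiplicity $m$. This is possible because these increments sum to zero around each vertex and the plane is simply connected.

As we go counterclockwise around a vertex $x$, the points $p(R)$ trace the polygon $Q(\nu U_x)$. Hence
\[
A(\nu U_x)=\frac12\sum_{e\text{ leaving }x}p(e^-)\times p(e^+).
\]
Sum over $x$. The two contributions of each bounded edge cancel, and only the rays remain. The rays meet a sufficiently large circle in the cyclic order of their directions. So, as we go around this circle, the points $p(R)$ trace the closed polygon $Q(\nu U_\infty)$, and the remaining sum is its area.
\end{proof}

As a first application, a parity argument gives a gap for the curvature at vertices of odd degree. The area estimate in its proof is known even for nonconvex polygons \cite{BKM99}.

\begin{prop}\label{prop:gap}
The curvature at a balanced vertex of odd degree is at least $\frac{\sqrt3}{4}$. A geodesic net with $n$ boundary vertices has at most $\frac{n^2}{\sqrt3\,\pi}$ such vertices.
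\end{prop}

\begin{proof}
Let $U$ consist of an odd number of unit vectors $(c_a,s_a)$ with sum zero, one of which is horizontal. The height of $Q(U)$ is
\[
w=\sum_{s_a>0}s_a=\sum_{s_a<0}|s_a|,
\]
and $A(U)\geq w/2$. Suppose that $w<\frac{\sqrt3}2$. Then all $c_a$ are nonzero, and $\sum\operatorname{sign}c_a$ is an odd integer, whereas $\sum c_a=0$. The function $\psi(s)=1-\sqrt{1-s^2}$ is increasing and superadditive on $[0,1]$. Therefore
\[
1\leq\sum_a(1-|c_a|)=\sum_a\psi(|s_a|)\leq2\psi(w)<1,
\]
a contradiction. This proves the first assertion. By Lemma~\ref{lem:boundary} and the isoperimetric inequality, the total curvature is at most $\frac{n^2}{4\pi}$, which gives the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:four}}\label{s:proof}

Let $\Gamma$ be a geodesic net with $n$ boundary vertices and degrees at most four. Partition its edges according to their directions modulo $\frac\pi3$. The three edges at a vertex of degree three belong to one class, and so do opposite edges at a vertex of degree four. Hence each class forms a geodesic net $\Gamma_i$, once its points of degree two are disregarded. We call the $\Gamma_i$ the \emph{layers} of $\Gamma$. A union of layers is a geodesic net in the same sense.

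Let $n_i$ be the number of boundary vertices of $\Gamma_i$, so that $\sum n_i=n$. Write $U_x^i$ and $U^i_\infty$ for the multisets associated with $\Gamma_i$. Let $V_i=V(\Gamma_i)$, and let $V_{ij}$ be the number of crossings of $\Gamma_i$ with $\Gamma_j$. Then
\begin{equation}\label{eq:split}
V(\Gamma)=\sum_iV_i+\sum_{i<j}V_{ij}.
\end{equation}

By the \emph{direction} of a boundary vertex we now mean the direction of its edge in $\R/\pi\Z$. Each layer has three available directions. Let $a_i,b_i,c_i$ be the numbers of its boundary vertices with these directions, labelled so that $b_i$ is the largest. We call the layer \emph{simple} if $a_i=c_i=0$.

Define a graph $H$ on the $n$ boundary vertices as follows.
\begin{itemize}
\item Two boundary vertices of different layers are adjacent if their directions, regarded as lines, make an angle greater than $\frac\pi3$.
\item Within $\Gamma_i$, each of the $b_i$ boundary vertices with the chosen direction is adjacent to each of the other $a_i+c_i$ boundary vertices.
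\end{itemize}
Let $h_i=b_i(a_i+c_i)$ be the number of edges of $H$ within $\Gamma_i$, and let $h_{ij}$ be the number between $\Gamma_i$ and $\Gamma_j$.

\begin{lemma}\label{lem:free}
The graph $H$ is triangle-free.
\end{lemma}

\begin{proof}
In each layer, turn the two directions counted by $a_i$ and $c_i$ slightly away from the direction counted by $b_i$. After this perturbation, two boundary vertices are adjacent exactly when their directions make an angle greater than $\frac\pi3$. No three lines can make such angles pairwise.
\end{proof}

\begin{lemma}\label{lem:one}
For every layer,
\[
V_i\leq\frac{n_i^2}{8}+\frac{h_i}{4}-\frac{n_i^2}{72}.
\]
A simple layer consists of $n_i/2$ parallel segments.
\end{lemma}

\begin{proof}
Each balanced vertex of $\Gamma_i$ has curvature at least $\frac{\sqrt3}{4}$, since it has degree three or is a crossing at angle $\frac\pi3$. Lemma~\ref{lem:boundary} gives $V_i\leq\frac4{\sqrt3}A(U^i_\infty)$.

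Put $Q=Q(U^i_\infty)$. By the Brunn--Minkowski inequality, the area of $Q$ is at most that of $\frac12(Q+(-Q))$. The latter polygon is the Minkowski sum of three segments of lengths $a_i/2$, $b_i/2$, $c_i/2$ in the three directions of the layer. Its area is $\frac{\sqrt3}{8}(a_ib_i+b_ic_i+c_ia_i)$. Thus
\[
V_i\leq\frac{a_ib_i+b_ic_i+c_ia_i}{2}
=\frac{n_i^2}{8}+\frac{h_i}{4}-\frac{b_i^2+(a_i-c_i)^2}{8}.
\]
The first assertion follows from $b_i\geq n_i/3$. For a simple layer the same inequality gives $V_i=0$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:two}
For distinct layers,
\[
V_{ij}\leq\frac{n_in_j+h_{ij}}{4}.
\]
If both layers are simple, then $V_{ij}\leq n_in_j/4$.
\end{lemma}

\begin{proof}
Choose coordinates so that the oriented edges of $\Gamma_i$ have angles in $\frac\pi3\Z$. Those of $\Gamma_j$ then have angles in $\varepsilon+\frac\pi3\Z$ for some $0<\varepsilon<\frac\pi3$. Let $\nu$ fix the former directions and rotate the latter through $\frac\pi6-\varepsilon$. This map preserves the cyclic order. It also preserves the balancing condition, since it acts on each layer by a rotation.

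Apply Lemma~\ref{lem:boundary} to $\Gamma_i\cup\Gamma_j$, to $\Gamma_i$ and to $\Gamma_j$, and subtract the last two identities from the first. We obtain
\begin{equation}\label{eq:pair}
\sum_xM(\nu U^i_x,\nu U^j_x)=M(\nu U^i_\infty,\nu U^j_\infty).
\end{equation}
All terms on the left are nonnegative. At a crossing of $\Gamma_i$ with $\Gamma_j$, the term is at least the area of a unit rhombus with angle $\frac\pi6$ or $\frac\pi2$, and hence at least $\frac12$. By \eqref{eq:mixed} and \eqref{eq:pair},
\[
V_{ij}\leq\sum_{u\in U^i_\infty}\sum_{u'\in U^j_\infty}2k\big(\angle(\nu u,\nu u')\big).
\]
The sum of $\cos\angle(\nu u,\nu u')$ over these pairs is zero, because $\nu U^i_\infty$ has sum zero. We may therefore use the last row of Table~\ref{tab:k}. A pair contributes $\frac12$ if $\nu u$ and $\nu u'$ are perpendicular, and $\frac14$ otherwise. They are perpendicular exactly when $\frac\pi3<\angle(u,u')<\frac{2\pi}3$, that is, when the pair is an edge of $H$. This proves the first assertion. The second follows from Lemma~\ref{lem:one}, since two segments cross at most once.
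\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The lower bound is proved in Section~\ref{s:examples}. For the upper bounds, let $E$ be the number of edges of $H$. Let $\Lambda$ be the number of these edges with both endpoints in simple layers, and put
\[
D=\frac{n^2}{4}-E,\qquad \Delta=\frac{3}{16}n^2-V(\Gamma).
\]
By \eqref{eq:split} and Lemmas~\ref{lem:one} and~\ref{lem:two},
\[
V(\Gamma)\leq\frac{n^2}{8}+\frac{E-\Lambda}{4}-\frac1{72}\sum_in_i^2.
\]
Equivalently,
\begin{equation}\label{eq:deficit}
\Delta\geq\frac D4+\frac\Lambda4+\frac1{72}\sum_in_i^2.
\end{equation}

Let $d_v$ denote the degree of $v$ in $H$. By Lemma~\ref{lem:free}, $d_v+d_{v'}\leq n$ for each edge $vv'$, so $\sum_vd_v^2\leq nE$. This gives the following form of Mantel's theorem:
\begin{equation}\label{eq:mantel}
\sum_v\Big(d_v-\frac n2\Big)^2=\sum_vd_v^2-2nE+\frac{n^3}{4}\leq nD.
\end{equation}
In particular $D\geq0$. So $\Delta\geq0$, which proves $g_4(n)\leq\frac3{16}n^2$.

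Suppose now that $n$ is large and $\Delta\leq n^{3/2}/25000$. We shall reach a contradiction. By \eqref{eq:deficit},
\begin{equation}\label{eq:small}
D\leq4\Delta,\qquad\Lambda\leq4\Delta,\qquad\sum_in_i^2\leq72\Delta.
\end{equation}
In particular, $\mu:=\max_in_i=O(n^{3/4})$. Call a layer \emph{typical} if $d_v\geq\frac{29}{60}n$ for all its boundary vertices $v$. We bound the number of boundary vertices in two kinds of layers.

\begin{description}
\item[Case 1] \emph{Layers that are not typical.} By \eqref{eq:mantel}, there are at most $3600D/n$ of them. By the Cauchy--Schwarz inequality and \eqref{eq:small}, together they have at most
\[
\Big(\frac{14400\Delta}{n}\cdot72\Delta\Big)^{1/2}\leq\frac{1020\Delta}{\sqrt n}\leq0.041\,n
\]
boundary vertices.

\item[Case 2] \emph{Typical layers that are not simple.} Let $v$ be a boundary vertex of such a layer $\Gamma_i$, with direction $\theta$. Choose another boundary vertex $v'$ of $\Gamma_i$ with a different direction $\theta'$.

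The three directions of the layer cut $\R/\pi\Z$ into three open arcs of length $\frac\pi3$. The neighbours of $v$ outside $\Gamma_i$ have their directions in the arc opposite to $\theta$, and similarly for $v'$. Each of these two arcs thus contains the directions of at least $\frac{29}{60}n-n_i$ boundary vertices. The third arc, whose endpoints are $\theta$ and $\theta'$, contains those of at most $\frac n{30}+n_i$. Hence at least one of the arcs
\[
\big[\theta,\theta+\tfrac\pi3\big),\qquad\big(\theta-\tfrac\pi3,\theta\big]
\]
contains the directions of at most $\frac n{30}+2\mu$ boundary vertices.

Consider the vertices $v$ for which the first arc has this property. Divide $\R/\pi\Z$ into three half-open arcs of length $\frac\pi3$. In each part, take the first direction $\theta$ of such a vertex, if there is one. Then $[\theta,\theta+\frac\pi3)$ contains the directions of all such vertices in that part. So there are at most $3(\frac n{30}+2\mu)$ of them in total. The second alternative is symmetric. The layers in this case therefore have at most $\frac n5+12\mu$ boundary vertices.
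\end{description}

For large $n$, the two cases account for at most $n/4$ boundary vertices. The remaining ones, at least $3n/4$ in number, lie in typical simple layers. Each of them has at least $\frac{29}{60}n-\frac n4=\frac7{30}n$ neighbours in simple layers. Thus $\Lambda\geq\frac7{80}n^2$, contrary to \eqref{eq:small}. This proves the upper bound with $c=1/25000$.
\end{proof}

\section{Examples}\label{s:examples}

We now construct nets that give the lower bound in Theorem~\ref{thm:four}. The proof above suggests using two equally large families of nearly parallel edges, perpendicular to each other. One family consists of segments. The other is attached to zigzags, so that each segment has about two crossings with the zigzags for every upward edge.

Fix an integer $s\geq2$. Join the points
\[
z_l=\Big(\sqrt3\,l,\ \frac{(-1)^l}{2}\Big),\qquad 1\leq l\leq2s,
\]
consecutively, and continue this zigzag by a short edge at each end. At each $z_l$ attach a vertical edge, pointing up if $l$ is even and down if $l$ is odd. All angles are $\frac{2\pi}3$, so this is a geodesic net. We call it a \emph{comb}. It has $2s+2$ boundary vertices, $s$ upward edges, and $2s-1$ edges joining balanced vertices.

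Place $s$ combs along the positive horizontal axis, well separated from each other. Rotate the $j$-th comb from the left counterclockwise about its centre through $j\varepsilon$, where $\varepsilon>0$ is small. Each edge $z_lz_{l+1}$ still passes completely across the strip $|y|\leq\frac14$, and all other edges stay outside it. Any two upward edges from different combs now converge. Prolong the upward edges until all these pairs have crossed. After small generic horizontal translations of the combs, no three of them pass through one point.

Finally, add $s^2$ segments inside the strip, each running from $x=-1$ to the right of all the combs. We choose them so that any two cross in $-1<x<0$ and no three are concurrent. Such segments are obtained by compressing a generic arrangement of lines. Declare every crossing to be a vertex.

The result is a geodesic net with degrees at most four and with
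\[
2s^2+s(2s+2)=4s^2+2s
\]
boundary vertices. Its balanced vertices are the vertices of the combs, the crossings of two segments, the crossings of a segment with a zigzag, and the crossings of two upward edges. Their number is
\[
2s^2+\binom{s^2}{2}+s^3(2s-1)+s^2\binom s2=3s^4-\frac32s^3+\frac32s^2.
\]
Given $n$, take the largest $s$ with $4s^2+2s\leq n$. Then $s=\frac12\sqrt n-O(1)$. Since $g_4$ is nondecreasing, we obtain $g_4(n)\geq\frac3{16}n^2-O(n^{3/2})$. This completes the proof of Theorem~\ref{thm:four}.

\section{Geodesic nets with vertices of degree five}\label{s:five}

A vertex of degree five is flexible, so the net no longer splits into layers. Proposition~\ref{prop:gap} still bounds the number of vertices of odd degree, and it remains to count the crossings.

\begin{lemma}\label{lem:line}
Let $\Gamma$ be a geodesic net with $n$ boundary vertices, and let $\ell$ be a line that contains no vertex. At most $n$ edges cross $\ell$ at an angle of at least $\frac\pi6$.
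\end{lemma}

\begin{proof}
One side of $\ell$ contains at most $n/2$ boundary vertices. Sum the unit vectors along all edges at all vertices on this side. The balanced vertices contribute zero, so the sum has length at most $n/2$. On the other hand, the edges that do not cross $\ell$ cancel. Each edge crossing $\ell$ has a positive component towards the other side, and this component is at least $\frac12$ for the edges in the statement.
\end{proof}

For the lower bound we let zigzags, like those of Section~\ref{s:examples}, bend the edges of a thin bundle. Each zigzag needs only two boundary vertices but produces quadratically many crossings. We first describe the limiting picture, in which the vertical coordinate is magnified.

Fix $m\geq3$. Put $\rho=2+\sqrt3$ and $y_j=(-\rho)^{j+2}$ for $-1\leq j\leq m+2$. These numbers alternate in sign and satisfy $|y_j|>3$. Consider \emph{nodes} $(j,l)$ with $-1\leq j\leq m+2$ and $1\leq l\leq2m$. A node is \emph{free} if $1\leq j\leq m$, and \emph{pinned} otherwise. We use the following edges.
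\begin{itemize}
\item \emph{Long edges of type I} join $(j,l)$ to $(j+1,l)$, for odd $l$.
\item \emph{Long edges of type II} join $(j,l)$ to $(j+2,l-1)$, for even $l$.
\item \emph{Short edges} join $(j,l)$ to $(j,l+1)$, for $1\leq j\leq m$ and $1\leq l<2m$.
\end{itemize}
Edges with two pinned endpoints are discarded, which leaves $6m$ edges with a pinned endpoint. A free node with odd $l$ has two long edges to the left and one to the right. A free node with even $l$ has one long edge, to the right.

In the \emph{model drawing}, the node $(j,l)$ is placed at $(j,\eta^0(j,l))$, where
\[
\eta^0(j,l)=y_j+\frac{l}{2m}.
\]
The long edges of types I and II which start at abscissa $j$ have slopes
\[
s_j=y_{j+1}-y_j,\qquad w_j=\frac12\Big(y_{j+2}-y_j-\frac1{2m}\Big),
\]
respectively. From $\rho+\rho^{-1}=4$ and $\rho^2+\rho^{-2}=14$ we get
\begin{equation}\label{eq:slopes}
s_j+w_j=s_{j-1}+w_{j-2},\qquad1\leq j\leq m.
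\end{equation}

\begin{lemma}\label{lem:model}
In the model drawing, no two edges overlap, no node lies in the interior of an edge, and no three edges have a common interior point. There are at least $(m-2)\binom m2$ crossings between edges whose endpoints are all free.
\end{lemma}

\begin{proof}
Between the abscissae $j$ and $j+1$ there are at most three families of parallel edges, with the distinct slopes $s_j$, $w_j$ and $w_{j-1}$. An edge of type II stays on one side of the horizontal axis, and the last two families lie on opposite sides. So there are no overlaps or triple crossings there. The only long edges which pass through abscissa $j$ without ending are those of type II starting at $j-1$. They lie on the side of the axis opposite to the nodes $(j,l)$ and the short edges between them. This proves the first assertion.

Let $1\leq j\leq m-2$, and consider the edges starting at $(j,l)$ and $(j,l')$, with $l$ odd and $l'$ even. The first crosses the horizontal axis before reaching abscissa $j+1$, and the second does not. They therefore cross each other if $y_j>0$ and $l>l'$, and also if $y_j<0$ and $l<l'$. This gives at least $\binom m2$ crossings for each $j$.
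\end{proof}

\begin{lemma}\label{lem:realize}
There is a geodesic net with degrees at most five which has $8m$ boundary vertices and at least $(m-2)\binom m2$ balanced vertices.
\end{lemma}

\begin{proof}
For small $\delta>0$ we place the nodes at
\[
P(j,l)=\big(j+\delta\xi(j,l),\ \delta\eta(j,l)\big),
\]
where $\xi=0$ and $\eta=\eta^0$ at the pinned nodes. Write $e(\theta)=(\cos\theta,\sin\theta)$. For $1\leq j\leq m$ and $0\leq l\leq2m$, put
\[
\theta(j,l)=\alpha_l+\delta\phi(j,l),\qquad
\alpha_l=\begin{cases}\pi/3,&l\text{ odd},\\2\pi/3,&l\text{ even}.\end{cases}
\]
For $1\leq l<2m$, this is to be the direction of the short edge from $P(j,l)$ to $P(j,l+1)$. We also attach a boundary edge to $P(j,1)$ in the direction $-e(\theta(j,0))$, and one to $P(j,2m)$ in the direction $e(\theta(j,2m))$. Fix
\[
\phi(j,0)=w_j,\qquad\xi(j,1)=0,
\]
and regard all other values of $\phi,\eta,\xi$ at the free nodes as unknowns.

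The balancing condition at a free node $(j,l)$ is
\begin{equation}\label{eq:balance}
e(\theta(j,l))-e(\theta(j,l-1))+\sum\frac{P(j',l')-P(j,l)}{|P(j',l')-P(j,l)|}=0,
\end{equation}
where the sum is over the nodes $(j',l')$ joined to $(j,l)$ by long edges. Provided that $\eta(j,l)$ increases with $l$, the short edges have the prescribed directions if
\begin{equation}\label{eq:direction}
\xi(j,l+1)-\xi(j,l)=\big(\eta(j,l+1)-\eta(j,l)\big)\cot\theta(j,l),\qquad1\leq l<2m.
\end{equation}
There are $6m-1$ unknowns and $6m-1$ scalar equations for each $j$.

At $\delta=0$, the first two terms of \eqref{eq:balance} add up to $((-1)^{l+1},0)$, and the sum over the long edges is $((-1)^{l},0)$. So the left side vanishes identically at $\delta=0$, and its quotient by $\delta$ extends smoothly to $\delta=0$. We replace \eqref{eq:balance} by this divided equation. At $\delta=0$, its two components read
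\begin{gather}
-\frac{\sqrt3}{2}\big(\phi(j,l)-\phi(j,l-1)\big)=0,\label{eq:horizontal}\\
(-1)^{l+1}\,\frac{\phi(j,l)+\phi(j,l-1)}{2}+\sum\frac{\eta(j',l')-\eta(j,l)}{|j'-j|}=0.\label{eq:vertical}
\end{gather}
For $\eta=\eta^0$, the sum in \eqref{eq:vertical} equals $w_j$ if $l$ is even. If $l$ is odd, it equals $s_j-s_{j-1}-w_{j-2}$, which is $-w_j$ by \eqref{eq:slopes}. Hence $\phi(j,l)=w_j$ and $\eta=\eta^0$ solve \eqref{eq:horizontal} and \eqref{eq:vertical}, and \eqref{eq:direction} then determines $\xi$.

At $\delta=0$ the whole system is affine in the unknowns, and we claim that its homogeneous part has only the zero solution. Indeed, \eqref{eq:horizontal} gives $\phi=0$. Then \eqref{eq:vertical} says that the value of $\eta$ at each free node is a weighted average of its values at the neighbours along long edges. Every free node is connected by long edges to a pinned node, where $\eta$ now vanishes. So $\eta=0$ by the maximum principle, and \eqref{eq:direction} gives $\xi=0$.

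By the implicit function theorem, the system has a solution for all small $\delta>0$, which tends to the one above as $\delta\to0$. In particular, $\eta(j,l)$ increases with $l$. After the affine map $(x,y)\mapsto(x,y/\delta)$, the long and short edges converge to the model drawing. The properties in Lemma~\ref{lem:model} persist under small displacements of the nodes, so they hold for small $\delta$.

Fix such a $\delta$. Cut off the $6m$ edges leading to pinned nodes, and the $2m$ additional boundary edges, so close to their free nodes that they meet no other edge elsewhere. Declare all crossings to be vertices. The free nodes are balanced and have degree three or five, and the crossings have degree four. This is the required net.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The lower bound follows from Lemma~\ref{lem:realize} with $m=\lfloor n/8\rfloor$, since $g_5$ is nondecreasing.

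For the upper bound, let $\Gamma$ have $n$ boundary vertices and degrees at most five. By Proposition~\ref{prop:gap}, the number $T$ of its balanced vertices of odd degree is at most $n^2/(\sqrt3\,\pi)$. Join opposite edges at every vertex of degree four, and call the resulting segments \emph{strands}. Strands end at boundary vertices or at balanced vertices of odd degree, so their number $S$ is at most $(5T+n)/2$. The vertices of degree four correspond to the pairs of strands that cross.

Fix three axes at angles $0,\frac\pi3,\frac{2\pi}3$. Each strand makes an angle of at most $\frac\pi3$ with at least two of them. So for any two strands, there is an axis with which both make such an angle.

Take one axis to be horizontal, and consider only the strands which make an angle of at most $\frac\pi3$ with it. Assign each crossing of two such strands to the one whose left endpoint lies further to the right, breaking ties arbitrarily. If a crossing is assigned to a strand $\sigma$, then the other strand meets the vertical lines just to the right of the left endpoint of $\sigma$. By Lemma~\ref{lem:line}, at most $n$ crossings are assigned to $\sigma$. Summing over the strands and the three axes, we find at most $3nS$ crossings. Therefore
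\[
V(\Gamma)\leq T+\frac{3n(5T+n)}{2}
\leq\frac{15}{2\sqrt3\,\pi}\,n^3+\Big(\frac32+\frac1{\sqrt3\,\pi}\Big)n^2
\leq\frac75n^3+2n^2.\qedhere
\]
\end{proof}

\end{document}
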